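\documentclass{elsarticle}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newdefinition{defn}[thm]{Definition}
\newdefinition{rmk}[thm]{Remark}
\newdefinition{ex}[thm]{Example}
\newproof{proof}{Proof}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Fp}{\mathbf{F}_{p}}
\newcommand{\bpd}{\operatorname{bpd}}
\newcommand{\ve}{\varepsilon}
\newcommand{\hJ}{\widehat{J}}
\newcommand{\hR}{\widehat{R}}

\begin{document}

\begin{frontmatter}
\title{Frobenius lifts and simply presented groups of units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V(FG)$ denote the group of normalized units in the group algebra of an abelian $p$-group $G$ over a field $F$ of characteristic $p$. We determine all pairs $(F,G)$ for which $V(FG)/G$ is simply presented, with no restriction on cardinalities. In particular, this quotient is simply presented for every $G$ when $F$ is algebraically closed. For perfect $F$, we describe $V(FG)$ explicitly up to isomorphism, even when $G$ is $p$-mixed. We deduce a formula for the balanced-projective dimension of $V(FG)/G$, which proves the conjecture that passing from $G$ to $V(FG)/G$ lowers this dimension. Our main tool is a four-term exact sequence associated to a lift of Frobenius.
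\end{abstract}
\end{frontmatter}

\section{Introduction}

If $G$ is an abelian $p$-group and $F$ is a field of characteristic $p$, then the elements of augmentation $1$ in $FG$ form an abelian $p$-group $V(FG)$ that contains $G$. Uncountable abelian $p$-groups can be extremely complicated, but one expects $V(FG)$ to have no complications other than those inherited from $G$. The precise form of this expectation is that $V(FG)/G$ should be \emph{simply presented}, i.e., should admit a presentation in which every relation has the form $px=y$ or $px=0$. Such groups are classified by cardinal invariants, and the reduced ones are exactly the totally projective groups~\cite{CH,F}.

For perfect fields, this conjecture grew out of the work of May~\cite{M88,M89} and of Hill and Ullery~\cite{HU90,HU97}. A weaker version involves the balanced-projective dimension $\bpd$, which vanishes precisely on the simply presented groups (see Section~\ref{sec:sp}). It asserts that the functor $G\mapsto V(FG)/G$ lowers this dimension~\cite{HU02}.

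We settle both questions here, the first of them over arbitrary fields. Put $\wp(a)=a^{p}-a$, and let $k=\bigcap_{n}F^{p^{n}}$ be the largest perfect subfield of $F$. We call $F$ a \emph{Kulikov field} if the additive group $F/k$ is the union of subgroups $E_{1}\subseteq E_{2}\subseteq\cdots$ such that $E_{n}\cap(F^{p^{n}}/k)=0$ for all $n$. Perfect fields, their finitely generated extensions and countable fields are all Kulikov, whereas $\Fp((t))$ is not. Our main result is the following (Theorem~\ref{thm:main}).

\begin{thm}
Let $G$ be an abelian $p$-group. The quotient $V(FG)/G$ is simply presented if and only if both of the conditions below hold.
\begin{enumerate}
\item[(a)] $\wp(k)=k$, or $\bpd G\leq 1$.
\item[(b)] $F$ is a Kulikov field, or $G$ has no nontrivial element of infinite height.
\end{enumerate}
\end{thm}

Thus the conjecture is true over every algebraically closed field. Over a perfect field it is true for all $G$ exactly when the field has no cyclic extension of degree $p$.

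Behind this criterion lies an explicit calculation. Let $P(G)$ be the group with one generator $[g]$ for each $g\in G$ and relations $p[g]=[g^{p}]$ and $[1]=0$. Let $K(G)$ be the kernel of the obvious surjection $P(G)\to G$. The next statement combines Theorem~\ref{thm:structure} and Corollary~\ref{cor:bpd}.

\begin{thm}
Let $F$ be perfect, and let $r$ and $d$ be the dimensions over $\Fp$ of $\wp(F)$ and $F/\wp(F)$. For every abelian $p$-group $G$,
\[
V(FG)/G\cong P(G)^{(r)}\oplus K(G)^{(d)}.
\]
Consequently, $\bpd\big(V(FG)/G\big)$ equals $0$ if $d=0$, and equals $\max(\bpd G-1,0)$ otherwise.
\end{thm}

We carry out the calculation more generally for \emph{$p$-mixed} groups, the abelian groups whose torsion subgroup is a $p$-group. Since we also check that $G$ splits off, this determines $V(FG)$ itself.

In Section~\ref{sec:complex}, we associate a four-term complex to a lift of Frobenius and establish its basic properties. Section~\ref{sec:sp} collects what we need about simply presented groups. We treat perfect fields in Section~\ref{sec:perfect} and reduce the general case to the perfect one in Section~\ref{sec:imperfect}. The exactness of the complex is proved in the appendix.

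\subsection{Comparison to earlier work}

Let $F$ be perfect. May~\cite{M88} showed that if $G$ is simply presented, then it is a direct factor of $V(FG)$ with simply presented complement. The same conclusion was obtained for direct sums of groups of cardinality at most $\aleph_{1}$~\cite{M89,HU90} and for groups of countable length~\cite{HU97}. Hill and Ullery~\cite{HU02} proved that $\bpd V(FG)=\bpd G$ and obtained partial results on the dimension of the quotient. These arguments construct chains of well-behaved subgroups inside $V(FG)$. We instead replace $V(FG)$ by an additive model, in which the role of $\wp$ becomes visible.

The passage to the additive model is by means of the integral logarithm of Oliver and Taylor~\cite[Chapter 6]{O}, which Chinburg, Pappas and Taylor~\cite{CPT} have studied over more general rings with a lift of Frobenius. Theorem~\ref{thm:exact} is a characteristic $p$ counterpart of Oliver's exact sequence~\cite[Theorem 6.6]{O}, and its proof follows his induction on the order of the group. The resolution $P(G)\to G$ is a standard one. For examples of groups of prescribed balanced-projective dimension, we rely on Fuchs and Hill~\cite{FH}.

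\subsection{Notation}

All groups are abelian, and tensor products are taken over $\Z$. The group $G$ and groups of units are written multiplicatively, and other groups additively. The direct sum of $\kappa$ copies of $A$ is denoted $A^{(\kappa)}$. A direct sum of cyclic groups is called \emph{$\Sigma$-cyclic}.

For an ordinal $\alpha$, the subgroup $p^{\alpha}A$ is defined by $p^{0}A=A$ and $p^{\alpha+1}A=p(p^{\alpha}A)$, taking intersections at limit ordinals. Its multiplicative version is $G^{p^{\alpha}}$. The elements of infinite height in $G$ are those of $G^{p^{\omega}}$.

\section{The Frobenius complex}\label{sec:complex}

This section sets up the additive model for the group of units. Here $F$ is any field of characteristic $p$, and $G$ is a $p$-mixed group with torsion subgroup $T$.

We fix a \emph{Cohen ring} $C$ for $F$, i.e., a complete discrete valuation ring of characteristic $0$ with $C/pC=F$, together with a ring endomorphism $\varphi$ of $C$ lifting $a\mapsto a^{p}$. Both exist by~\cite[Theorems 29.1 and 29.2]{Mat}. When $F$ is perfect, $C$ is the ring of Witt vectors and $\varphi$ is bijective.

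The following observation is used several times.

\begin{lem}\label{lem:tensor}
Let $f:M\to M'$ be a homomorphism of groups without $p$-torsion, and let $A$ be a $p$-group. If $f$ is injective (respectively, bijective) modulo $p$, then $f\otimes A$ is injective (respectively, bijective).
\end{lem}

\begin{proof}
By passing to direct limits, we may assume that $A$ is finite. The functors $M\otimes-$ and $M'\otimes-$ are exact on $p$-groups, so the claim follows by induction on $|A|$.
\end{proof}

\subsection{The terms of the complex}

The formula $\Phi(\sum a_{g}g)=\sum\varphi(a_{g})g^{p}$ defines a lift of Frobenius on $R=C[G]$, and likewise on $B=C[G/T]$. Let $J$ be the kernel of $R\to B$. It is a $C$-module direct summand of $R$, spanned by the elements $g(t-1)$ with $g\in G$ and $t\in T$. In particular, $\Phi$ is locally nilpotent on $J$, and $J/pJ$ is a nil ideal of $FG$.

\begin{defn}
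We set
\[
S=1+J/pJ\subseteq V(FG),\qquad L=J/(p-\Phi)J,\qquad H=B/(1-\Phi)B.
\]
\end{defn}

Since $G/T$ is torsion-free, $F[G/T]$ is a domain whose units are the nonzero scalar multiples of group elements. It follows that $V(FG)=GS$ and $G\cap S=T$, whence
\begin{equation}\label{eq:VS}
V(FG)/G\cong S/T.
\end{equation}

\begin{lem}\label{lem:H}
The group $H$ has no $p$-torsion, and $H/pH=F[G/T]/\wp\big(F[G/T]\big)$.
\end{lem}

\begin{proof}
Apply the snake lemma to the endomorphism $1-\Phi$ of the sequence
\[
0\to B\xrightarrow{p}B\to F[G/T]\to0.
\]
Its kernel on the domain $F[G/T]$ is $\Fp$, onto which the $\Phi$-invariant subring $\Z\subseteq B$ surjects. The connecting map therefore vanishes.
\end{proof}

There is a $C$-linear map
\[
\ell:J\to B\otimes T,\qquad \ell\big(g(t-1)\big)=gT\otimes t.
\]
Indeed, we can use this formula as a definition on the basis elements $s(t-1)$, where $t\neq1$ and $s$ runs over a set of coset representatives. It then holds in general because $st'(t-1)=s(t't-1)-s(t'-1)$. Writing $\Phi$ also for $\Phi\otimes1$, we have
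\[
\ell(J^{2})=0\qquad\text{and}\qquad \ell\,\Phi=p\,\Phi\,\ell.
\]
Hence $\ell(p-\Phi)=p(1-\Phi)\ell$, and $\ell$ induces a homomorphism $\pi:L\to H\otimes T$.

\subsection{The logarithm}

Suppose for now that $G$ is finitely generated, and let $p^{m}$ be the exponent of $T$. Let $\hR$ and $\hJ$ be the $p$-adic completions of $R$ and $J$. They have no $p$-torsion, and $\hJ\cap p\hR=p\hJ$. Since $\Phi^{m}$ annihilates $J$ and $\hJ$, the cokernel of $p-\Phi$ on either of them is killed by $p^{m}$, so that $L=\hJ/(p-\Phi)\hJ$. The target of $\ell$ is also killed by $p^{m}$. Thus $\ell$ extends to $\hJ$, and the extension vanishes on $\hJ^{2}$.

As $J/pJ$ is nilpotent, $1+\hJ$ is a group, and $S=(1+\hJ)/(1+p\hJ)$. For every prime $p$, the usual series defines a homomorphism $\log:1+p\hJ\to p\hJ$ that commutes with $\Phi$ and satisfies
\begin{equation}\label{eq:log}
p^{-1}\log(1+py)\equiv y\pmod{\hJ^{2}}.
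\end{equation}
The \emph{integral logarithm} is the homomorphism
\[
\Gamma:1+\hJ\to\hJ,\qquad\Gamma(u)=p^{-1}\log\big(u^{p}/\Phi(u)\big).
\]
Observe that
\begin{equation}\label{eq:Gamma}
\Gamma(u)=(p-\Phi)\big(p^{-1}\log u\big)\qquad\text{for all }u\in1+p\hJ.
\end{equation}
Therefore $\Gamma$ induces a homomorphism $\gamma:S\to L$, which is trivial on $T$.

\begin{lem}\label{lem:complex}
For all $u\in1+\hJ$, we have $\ell\,\Gamma(u)=(1-\Phi)\,\ell(u-1)$. In particular, $\pi\gamma=0$.
\end{lem}

\begin{proof}
For $x\in\hR$, put $\partial x=(x^{p}-\Phi x)/p$. Then $\partial\hJ\subseteq\hJ$, and $\partial$ is additive on $\hJ$ modulo $\hJ^{2}$. If $b\in R$ and $t\in T$, then
\[
\partial\big(b(t-1)\big)=(\partial b)(t-1)^{p}+\Phi(b)\,\partial(t-1)\equiv-\Phi(b)(t-1)\pmod{\hJ^{2}},
\]
because $\partial(t-1)=-\sum_{0<i<p}p^{-1}\binom{p}{i}(t-1)^{i}$. The additive maps $\ell\partial$ and $-\Phi\ell$ thus agree on $J$. Both vanish on $p^{m}\hJ$, so they agree on $\hJ$.

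Now let $u=1+x$. Since $u^{p}/\Phi(u)=1+p\,\partial(u)/\Phi(u)$, it follows from \eqref{eq:log} that $\Gamma(u)\equiv\partial u\equiv x+\partial x$ modulo $\hJ^{2}$. We conclude by applying $\ell$.
\end{proof}

\subsection{Exactness and splitting}

The maps $\gamma$ and $\pi$ are natural in $G$ and in the pair $(C,\varphi)$. Moreover, the formation of $S$, $L$ and $H\otimes T$ commutes with directed unions. We therefore obtain a complex for every $p$-mixed group, as the direct limit of those of its finitely generated subgroups.

\begin{thm}\label{thm:exact}
For every field $F$ of characteristic $p$ and every $p$-mixed group $G$, the \emph{Frobenius complex}
\[
0\to T\to S\xrightarrow{\gamma}L\xrightarrow{\pi}H\otimes T\to0
\]
is exact. In particular, $V(FG)/G\cong\ker\pi$.
\end{thm}

The proof of exactness is given in the appendix, and the last assertion then follows from \eqref{eq:VS}. The next proposition enables us to recover $V(FG)$ from this quotient.

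\begin{prop}\label{prop:split}
The group $G$ is a direct factor of $V(FG)$.
\end{prop}

\begin{proof}
It suffices to retract $S$ onto $T$, since the kernel of such a retraction is a complement to $G$ in $GS$.

Assume first that $G$ is finitely generated. Let $p^{e(t)}$ denote the order of $t\in T$. For $x=\sum a_{g}g\in J$, define elements of $C\otimes T$ by
\[
\ell_{0}(x)=\sum_{t\in T}a_{t}\otimes t,\qquad
\sigma(x)=\sum_{t\in T}\ \sum_{0\leq i<e(t)}\varphi^{i}(a_{t})\otimes t.
\]
Both maps are additive and extend to $\hJ$. The map $\ell_{0}$ is the component of $\ell$ at the trivial coset, so it vanishes on $\hJ^{2}$. Since $g^{p}\in T$ only if $g\in T$, and since $e(t^{p})=e(t)-1$ for $t\neq1$, we have $\sigma(p-\Phi)=p\ell_{0}$.

Consider the homomorphism
\[
\rho:1+\hJ\to C\otimes T,\qquad\rho(u)=\ell_{0}(u-1)-\sigma\Gamma(u).
\]
If $u\in1+p\hJ$, then \eqref{eq:Gamma} and \eqref{eq:log} give $\sigma\Gamma(u)=\ell_{0}(\log u)=\ell_{0}(u-1)$. Hence $\rho$ factors through $S$. Furthermore, $\rho(t)=1\otimes t$ for $t\in T$.

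The construction of $\rho$ is compatible with inclusions of subgroups, so it extends to arbitrary $G$. Finally, lift to $C$ an $\Fp$-basis of $F$ that contains $1$, lifting $1$ to $1$. Lemma~\ref{lem:tensor} then identifies $C\otimes T$ with a direct sum of copies of $T$, one of which is $1\otimes T$. We compose $\rho$ with the projection onto that copy.
\end{proof}

\section{Simply presented groups}\label{sec:sp}

We now recall the necessary theory of abelian $p$-groups and introduce the groups out of which $\ker\pi$ is built.

\subsection{Classical results}

The three statements below are due to Kulikov~\cite[\S\S17, 18, 28]{F}.

\begin{thm}\label{thm:kulikov}
\begin{enumerate}
\item A $p$-group $A$ is $\Sigma$-cyclic if and only if its socle $A[p]$ is the union of subgroups $A_{1}\subseteq A_{2}\subseteq\cdots$ such that $A_{n}\cap p^{n}A=0$ for all $n$.
\item Subgroups of $\Sigma$-cyclic groups are $\Sigma$-cyclic.
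\item A pure subgroup with $\Sigma$-cyclic quotient is a direct summand.
\end{enumerate}
\end{thm}

A short exact sequence of $p$-groups is \emph{balanced} if it remains exact upon applying $p^{\alpha}$, for every ordinal $\alpha$. Equivalently, its epimorphism $A\to A''$ maps $(p^{\alpha}A)[p]$ onto $(p^{\alpha}A'')[p]$ for all $\alpha$~\cite[\S80]{F}. We refer to~\cite[\S\S81--83]{F} for the following theorem. The results there concern reduced groups, and the general case is obtained by splitting off the divisible part.

\begin{thm}\label{thm:sp}
A $p$-group is simply presented if and only if it is projective with respect to balanced exact sequences of $p$-groups. In particular, direct sums and direct summands of simply presented $p$-groups are simply presented. If $A$ is a simply presented $p$-group, then $A/p^{\omega}A$ is $\Sigma$-cyclic.
\end{thm}

The \emph{balanced-projective dimension} $\bpd A$ is the least length of a balanced resolution of $A$ by simply presented $p$-groups, or $\infty$ if there is no finite one. Fuchs and Hill~\cite{FH} showed that $\bpd A\leq n$ whenever $|A|\leq\aleph_{n}$, and that this bound is attained for every $n$.

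\subsection{The standard resolution}

\begin{defn}
Let $X$ be a subset of $G$ that is closed under taking $p$th powers. We denote by $P(X)$ the group generated by symbols $[x]$ for $x\in X$, subject to the relations $p[x]=[x^{p}]$ and, if $1\in X$, to $[1]=0$. The kernel of the homomorphism $\ve:P(X)\to G$, $[x]\mapsto x$, is denoted $K(X)$.
\end{defn}

\begin{prop}\label{prop:resolution}
If $G$ is a $p$-group, then $P(G)$ is a simply presented $p$-group, and
\[
\bpd K(G)=\max(\bpd G-1,0).
\]
\end{prop}

\begin{proof}
The first assertion is clear from the definition. Induction on $\alpha$ shows that $[g]\in p^{\alpha}P(G)$ whenever $g\in G^{p^{\alpha}}$. Moreover, $p[g]=0$ if $g^{p}=1$. The sequence
\[
0\to K(G)\to P(G)\to G\to0
\]
is therefore balanced, and the formula follows from Schanuel's lemma.
\end{proof}

\section{Units over perfect fields}\label{sec:perfect}

Throughout this section, $F$ is perfect. The invertibility of $\varphi$ then allows us to remove it from the definition of $L$ by a change of coordinates.

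\subsection{The structure theorem}

Let $G$ be a $p$-mixed group with torsion subgroup $T$. Declare $g,h\in G$ to be equivalent if $g^{p^{i}}=h^{p^{j}}$ for some $i,j\geq0$, and call the equivalence classes the \emph{trees} of $G$. Each tree is a union of cosets of $T$ and is closed under taking $p$th powers. The tree containing $1$ is $T$ itself.

\begin{thm}\label{thm:structure}
Let $r$, $d$ and $\kappa$ be the dimensions over $\Fp$ of $\wp(F)$, $F/\wp(F)$ and $F$. Then $V(FG)\cong G\times V(FG)/G$, and
\[
V(FG)/G\cong P(T)^{(r)}\oplus K(T)^{(d)}\oplus\bigoplus_{X\neq T}K(X)^{(\kappa)},
\]
where $X$ runs over the trees of $G$ other than $T$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:exact} and Proposition~\ref{prop:split}, we need only compute $\ker\pi$. The partition of $G$ into trees decomposes $J$ and $B$ into $\Phi$-stable direct summands, compatibly with $\ell$. Thus $\pi$ is a direct sum of maps $\pi_{X}:L_{X}\to H_{X}\otimes T$.

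Consider first $X=T$, so that $H_{T}=C/(1-\varphi)C$. The summand $J_{T}$ has $C$-basis $\{t-1\mid 1\neq t\in T\}$. Let $p^{e(t)}$ be the order of $t$. The assignment
\[
a(t-1)\mapsto\varphi^{e(t)}(a)\otimes[t]
\]
turns the defining relation $pa(t-1)=\varphi(a)(t^{p}-1)$ of $L_{T}$ into the relation $b\otimes p[t]=b\otimes[t^{p}]$, where $b=\varphi^{e(t)}(a)$. Since $\varphi$ is bijective, it induces an isomorphism $L_{T}\cong C\otimes P(T)$. As $\varphi$ acts trivially on $H_{T}$, this isomorphism identifies $\pi_{T}$ with the tensor product of $C\to H_{T}$ and $\ve$.

Lift a basis of $\wp(F)$ to elements of $(1-\varphi)C$, and lift a basis of a complement of $\wp(F)$ in $F$ to elements of $C$. Let $A_{1}$ and $A_{2}$ be the free abelian groups on these two families. The maps $A_{1}\oplus A_{2}\to C$ and $A_{2}\to H_{T}$ are bijective modulo $p$, while $A_{1}\to H_{T}$ is zero. By Lemmas~\ref{lem:tensor} and~\ref{lem:H}, $\pi_{T}$ is therefore isomorphic to
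\[
(0,\,1\otimes\ve):\big(A_{1}\otimes P(T)\big)\oplus\big(A_{2}\otimes P(T)\big)\to A_{2}\otimes T,
\]
of which the kernel is $P(T)^{(r)}\oplus K(T)^{(d)}$.

Now let $X\neq T$, and fix $x_{0}\in X$. If $x^{p^{i}}=x_{0}^{p^{j}}$, set $e(x)=i-j$. This is well defined because $x_{0}$ has infinite order. Moreover, $e(x^{p})=e(x)-1$, and $e(x)=e(y)$ if and only if $xT=yT$. The bijection
\[
C[X]\to C\otimes\Z[X],\qquad ax\mapsto\varphi^{e(x)}(a)\otimes x,
\]
carries $\Phi$ to $1\otimes\Phi$ and is compatible with the analogous bijection for $X/T$. If $I_{X}$ denotes the kernel of $\Z[X]\to\Z[X/T]$, we obtain isomorphisms
\[
L_{X}\cong C\otimes\big(I_{X}/(p-\Phi)I_{X}\big),\qquad
H_{X}\cong C\otimes\big(\Z[X/T]/(1-\Phi)\Z[X/T]\big)\cong C.
\]

The map $p-\Phi$ is injective on $\Z[X/T]$, as one sees by looking at the term on which $e$ is largest. By the snake lemma, the $p$-group $I_{X}/(p-\Phi)I_{X}$ is then the kernel of $P(X)\to P(X/T)$. Every element of $P(X/T)$ is a multiple of a single generator, so $P(X/T)$ embeds in $G/T$. The kernel in question is thus $\ve^{-1}(T)$.

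Under these identifications, $\pi_{X}$ sends $a\otimes([xt]-[x])$ to $a\otimes t$. In other words, it is the map
\[
1\otimes\ve:C\otimes\ve^{-1}(T)\to C\otimes T.
\]
Since $C$ is torsion-free, its kernel is $C\otimes K(X)$, which is isomorphic to $K(X)^{(\kappa)}$ by Lemma~\ref{lem:tensor}.
\end{proof}

\subsection{Consequences}

A $p$-group has only one tree, so Proposition~\ref{prop:resolution} yields the following result.

\begin{cor}\label{cor:bpd}
Let $F$ be perfect, and let $G$ be a $p$-group. Then
\[
\bpd\big(V(FG)/G\big)=
\begin{cases}
0&\text{if }\wp(F)=F,\\
\max(\bpd G-1,0)&\text{otherwise.}
\end{cases}
\]
In particular, $V(FG)/G$ is simply presented if and only if $\wp(F)=F$ or $\bpd G\leq1$.
\end{cor}

\begin{ex}
Let $G$ be a $p$-group. If $F$ is algebraically closed, then
\[
V(FG)\cong G\times P(G)^{(|F|)}.
\]
At the other extreme, $V(\Fp G)\cong G\times K(G)$. Over any perfect field with $\wp(F)\neq F$, the examples of Fuchs and Hill show that every nonnegative integer occurs as the dimension of some $V(FG)/G$.
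\end{ex}

\begin{ex}
For $p$-mixed groups, the quotient can fail to be simply presented over every perfect field, even an algebraically closed one. Let $T$ be a $p$-group with $\bpd T\geq2$, and let $G=\Z[1/p]\times T$. Consider the tree
\[
X=\{(p^{j},t)\mid j\in\Z,\ t\in T\}.
\]
The subgroup $\ve^{-1}(T)$ of $P(X)$ is presented by the generators $\langle j,t\rangle=[(p^{j},t)]-[(p^{j},1)]$ and the relations $p\langle j,t\rangle=\langle j+1,t^{p}\rangle$ and $\langle j,1\rangle=0$. If $p^{e(t)}$ is the order of $t$, then the maps $[t]\mapsto\langle-e(t),t\rangle$ and $\langle j,t\rangle\mapsto[t]$ exhibit $P(T)$ as a retract of $\ve^{-1}(T)$ over $T$. Hence $K(T)$, which is not simply presented, is a direct summand of $K(X)$ and thus of $V(FG)/G$.
\end{ex}

\section{Units over imperfect fields}\label{sec:imperfect}

We return to an arbitrary field $F$, with largest perfect subfield $k$, and compare $V(FG)$ to $V(kG)$. In this section $G$ is a $p$-group, so that $S=V(FG)$. Applying the Frobenius endomorphism of $FG$, we see that
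\begin{equation}\label{eq:powers}
V(FG)^{p^{n}}=V\big(F^{p^{n}}[G^{p^{n}}]\big).
\end{equation}

\subsection{Kulikov fields}

We first justify the examples mentioned in the introduction.

\begin{ex}
A countable field is Kulikov, since each finite subgroup of $F/k$ meets $F^{p^{n}}/k$ trivially for large $n$.

Suppose next that $F$ is finitely generated over a perfect field, and choose a normal projective model. Let $E_{n}$ consist of the classes of those functions whose poles along prime divisors all have order less than $p^{n}$. Such a function that is a $p^{n}$th power has no poles. It is therefore algebraic over the ground field and lies in $k$. Thus $F$ is Kulikov.
\end{ex}

\begin{ex}\label{ex:laurent}
If $k$ is perfect, then $F=k((t))$ is not Kulikov. The series $\sum_{i\geq0}c_{i}t^{p^{i}}$ with $c_{i}\in\Fp$ form an uncountable subgroup $D$ of $F/k$, in which $D\cap(F^{p^{n}}/k)$ has finite index. A subgroup that meets $F^{p^{n}}/k$ trivially thus has finite intersection with $D$, and countably many such subgroups cannot cover $D$.
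\end{ex}

\begin{prop}\label{prop:necessary}
If $V(FG)/G$ is simply presented and $G^{p^{\omega}}\neq1$, then $F$ is a Kulikov field.
\end{prop}

\begin{proof}
Let $A$ be the quotient of $V(FG)/G$ by its subgroup of elements of infinite height. It is $\Sigma$-cyclic, by Theorem~\ref{thm:sp}. Choose $z\in G^{p^{\omega}}$ of order $p$. The element $\nu=1+z+\cdots+z^{p-1}$ has square zero, so $a\mapsto1+a\nu$ induces a homomorphism $f:F\to A[p]$.

We have $f(a)\in p^{n}A$ if and only if $1+a\nu\in G\cdot V(FG)^{p^{n}}$. By \eqref{eq:powers}, this holds if and only if $a\in F^{p^{n}}$, since $z\in G^{p^{n}}$ and $a$ is the coefficient of $z$. Hence $f$ embeds $F/k$ in $A[p]$, and the preimage of $p^{n}A$ is $F^{p^{n}}/k$. The preimages of the subgroups $A_{n}$ of Theorem~\ref{thm:kulikov}(1) form the required chain.
\end{proof}

\subsection{Reduction to the perfect subfield}

\begin{prop}\label{prop:sufficient}
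If $F$ is a Kulikov field or $G^{p^{\omega}}=1$, then $V(kG)$ is a direct factor of $V(FG)$ with $\Sigma$-cyclic complement.
\end{prop}

\begin{proof}
It follows from \eqref{eq:powers} that $V(kG)$ is pure in $V(FG)$. By Theorem~\ref{thm:kulikov}, it is therefore enough to embed $V(FG)/V(kG)$ in a $\Sigma$-cyclic group.

Let $W$ be the ring of Witt vectors of $k$. As $k$ is perfect, every homomorphism $k\to F$ lifts uniquely to a ring homomorphism $W\to C$. In particular, there is an inclusion $W\subseteq C$ that commutes with the lifts of Frobenius. The group $M=C/W$ has no $p$-torsion, $M/pM=F/k$, and $\varphi$ is injective on $M/pM$. Using subscripts to distinguish the Frobenius complexes of $k$ and $F$, set
\[
N=J_{F}/J_{k}=\bigoplus_{g\neq1}M\cdot(g-1),\qquad A=N/(p-\Phi)N.
\]
Then $A$ is the cokernel of $L_{k}\to L_{F}$.

We claim that $\gamma$ embeds $V(FG)/V(kG)$ in $A$. Note first that $k/\wp(k)\to F/\wp(F)$ is injective: if $\wp(a)\in k$, then $a\in a^{p^{n}}+k\subseteq F^{p^{n}}$ for all $n$. By Lemmas~\ref{lem:tensor} and~\ref{lem:H}, the map $H_{k}\otimes G\to H_{F}\otimes G$ is injective as well. Suppose that $u\in V(FG)$ and that $\gamma(u)$ is the image of $w\in L_{k}$. Then $\pi(w)=0$, so Theorem~\ref{thm:exact} provides $v\in V(kG)$ with $\gamma(v)=w$. The same theorem implies that $u/v\in G$, which proves the claim.

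It remains to show that $A$ is $\Sigma$-cyclic. Let $N'$ be any group without $p$-torsion, equipped with a locally nilpotent endomorphism $\Phi$. Then $p-\Phi$ is injective on $N'$, and the snake lemma yields a natural embedding
\begin{equation}\label{eq:socle}
\big(N'/(p-\Phi)N'\big)[p]\hookrightarrow N'/pN'.
\end{equation}
Since $p$ acts on $A$ as $\Phi$ does, $p^{n}A$ is the image of
\[
N_{n}=\Phi^{n}N=\bigoplus_{1\neq g\in G^{p^{n}}}\varphi^{n}(M)\cdot(g-1).
\]
The injectivity of $\varphi$ on $M/pM$ implies that $N/N_{n}$ has no $p$-torsion. Thus $p-\Phi$ is injective on $N/N_{n}$, and so $N_{n}/(p-\Phi)N_{n}$ maps isomorphically onto $p^{n}A$. Applying \eqref{eq:socle} to $N$ and to $N_{n}$, we obtain an embedding
\[
A[p]\hookrightarrow N/pN=\bigoplus_{g\neq1}(F/k)\cdot(g-1)
\]
that sends $A[p]\cap p^{n}A$ into
\[
D_{n}=\bigoplus_{1\neq g\in G^{p^{n}}}(F^{p^{n}}/k)\cdot(g-1).
\]

If $F$ is Kulikov, with chain $(E_{n})$, let $U_{n}=\bigoplus_{g\neq1}E_{n}\cdot(g-1)$. If instead $G^{p^{\omega}}=1$, let $U_{n}=\bigoplus_{g\notin G^{p^{n}}}(F/k)\cdot(g-1)$. In either case, the $U_{n}$ form an ascending chain with union $N/pN$, and $U_{n}\cap D_{n}=0$. The subgroups $U_{n}\cap A[p]$ therefore satisfy the condition of Theorem~\ref{thm:kulikov}(1).
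\end{proof}

We can now assemble the proof of the main result.

\begin{thm}\label{thm:main}
Let $F$ be a field of characteristic $p$ with largest perfect subfield $k$, and let $G$ be a $p$-group. Then $V(FG)/G$ is simply presented if and only if
\begin{enumerate}
\item[(a)] $\wp(k)=k$ or $\bpd G\leq1$, and
\item[(b)] $F$ is a Kulikov field or $G^{p^{\omega}}=1$.
\end{enumerate}
\end{thm}

\begin{proof}
Condition (b) is necessary, by Proposition~\ref{prop:necessary}. When it holds, Proposition~\ref{prop:sufficient} shows that $V(FG)/G$ is the direct sum of $V(kG)/G$ and a $\Sigma$-cyclic group. By Theorem~\ref{thm:sp}, it is then simply presented if and only if $V(kG)/G$ is. According to Corollary~\ref{cor:bpd}, this is equivalent to (a).
\end{proof}

\begin{rmk}
It follows that $V(FG)/G$ is simply presented for all $p$-groups $G$ exactly when $F$ is a Kulikov field and $\wp(k)=k$. The two obstructions behave quite differently. Condition (a) can fail only for groups of cardinality at least $\aleph_{2}$, while over the fields of Example~\ref{ex:laurent}, condition (b) already fails for the quasicyclic group.
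\end{rmk}

\appendix

\section{Proof of Theorem~\ref{thm:exact}}

Since direct limits are exact, we may assume that $G$ is finitely generated. We argue by induction on $|T|$. If $T=1$, then all terms of the complex vanish.

Otherwise, choose $z\in T$ of order $p$, and put $Z=z-1$ and $G'=G/\langle z\rangle$. The groups $G$ and $G'$ give rise to the same $B$ and $H$. The Frobenius complex of $G$ surjects termwise onto that of $G'$, which is exact by the induction hypothesis. It therefore suffices to prove that the kernel complex is exact.

The kernel of $J\to J'$ is $ZR$, on which $\Phi$ vanishes. Since $p-\Phi$ is injective on $J'$, the kernel of $L\to L'$ is $ZR/pZR$. This is the ideal $Z\cdot FG$ of $FG$, because $ZR$ is a $C$-module direct summand of $R$. By Lemma~\ref{lem:H}, the kernel of the last map is $H\otimes\langle z\rangle\cong H/pH$. The kernel complex is thus
\begin{equation}\label{eq:kernel}
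0\to\langle z\rangle\to1+Z\cdot FG\xrightarrow{\gamma}Z\cdot FG\xrightarrow{\pi}F[G/T]/\wp\big(F[G/T]\big)\to0,
\end{equation}
where $\pi(Zb)$ is the class of $b$.

To calculate $\gamma$, observe that $Z\hR$ is a module over
\[
O=\Z_{p}[z]/(1+z+\cdots+z^{p-1}).
\]
This is a discrete valuation ring with uniformizer $Z$, in which $p$ has valuation $p-1$ and $Z^{p-1}/p\equiv-1$ modulo $Z$. In particular, $Z^{p}\in pZ\hR$, so the logarithm converges on $1+Z\hR$ and defines a homomorphism to $\hR[1/p]$. For $u\in1+Z\hR$ we have $\Phi(u)=1$, whence $\Gamma(u)=p^{-1}\log(u^{p})=\log u$. Explicitly,
\[
\Gamma(1+Z^{i}b)=\sum_{n\geq1}(-1)^{n-1}\frac{Z^{in}}{n}\,b^{n}\qquad(i\geq1,\ b\in R).
\]

The valuation of $Z^{in}/n$ in $O$ is $in-(p-1)v_{p}(n)$. Now $(p-1)v_{p}(n)\leq n-1$, with equality only for $n=1$ and $n=p$. When $n\geq2$, this valuation is therefore at least $i+1$, unless $i=1$ and $n=p$. It follows that
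\begin{align*}
\gamma(1+Z^{i}b)&\equiv Z^{i}b\pmod{Z^{i+1}FG}\qquad\text{for }i\geq2,\\
\gamma(1+Zb)&\equiv Z(b-b^{p})\pmod{Z^{2}FG}.
\end{align*}

As $Z^{p}=0$ in $FG$, the first congruence shows that $\gamma$ maps $1+Z^{2}FG$ bijectively onto $Z^{2}FG$. We may thus divide the two middle terms of \eqref{eq:kernel} by these subgroups. Both quotients are isomorphic to the additive group of $FG'$, and by the second congruence, the resulting complex is
\[
0\to\Fp\to FG'\xrightarrow{-\wp}FG'\to F[G/T]/\wp\big(F[G/T]\big)\to0.
\]

The kernel of $FG'\to F[G/T]$ is a nil ideal, so $\wp$ is bijective on it. Hence $\wp$ has the same kernel and cokernel on $FG'$ as on $F[G/T]$. Its kernel on the domain $F[G/T]$ is $\Fp$. The last complex is therefore exact, and the induction is complete.

\end{document}
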